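\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lin}{\mathcal{L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rank-one perturbations and Baire's theorem]{Non-norm-attaining
rank-one perturbations and Baire's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Jung, G.~Mart\'inez-Cervantes and A.~Rueda Zoca proved that every
infinite-dimensional reflexive Banach space $X$ admits operators $T$ and $R$
into a reflexive space $Y$ such that $R$ has rank one, $\|T+R\|>\|T\|$, and
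$T+R$ is not norm-attaining. We give a short proof of this theorem, using only
Baire's category theorem and basic properties of the weak topology. The proof
also shows that $Y$ can be a renorming of $X$, with $T+R$ the identity map and
$\|T\|/\|T+R\|$ as small as we wish.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $X$ and $Y$ are real Banach spaces, although the proofs
work unchanged for complex scalars. We write $B_X$, $S_X$ and $X^*$ for the
closed unit ball, the unit sphere and the dual of $X$, and $\Lin(X,Y)$ for the
bounded linear operators from $X$ to $Y$. An operator $T\in\Lin(X,Y)$
\emph{attains its norm} when $x\mapsto\|T(x)\|$ has a maximum on $B_X$.

On a reflexive domain, every operator can be made norm-attaining by adding a
suitable small compact operator, as J.~Lindenstrauss showed in \cite{Lin}.
J.~Kover \cite{Kover} found that on a Hilbert space \emph{any} compact
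perturbation which increases the norm has this effect. Following \cite{JMR}, we
say that $(X,Y)$ has the \emph{compact perturbation property} (CPP) if $T+K$
attains its norm whenever $T,K\in\Lin(X,Y)$, $K$ is compact and
$\|T+K\|>\|T\|$.

Two sufficient conditions for the CPP have received particular attention. One is
the \emph{$V$-property} of V.A.~Khatskevich, M.I.~Ostrovskii and V.S.~Shulman:
for each $T\in\Lin(X,Y)$ there is $S\in\Lin(Y,X)$ of norm one such that $TS$ has
spectral radius $\|T\|$ (see \cite[Proposition 5]{KOS}). The other is the
\emph{weak maximizing property} (WMP) of R.M.~Aron, D.~Garc\'ia, D.~Pellegrino
and E.V.~Teixeira: $T\in\Lin(X,Y)$ attains its norm as soon as
$\|T(x_n)\|\to\|T\|$ for some sequence $(x_n)$ in $S_X$ which is not weakly null
(see \cite[Proposition 2.4]{AGPT}).

S.~Dantas, M.~Jung and G.~Mart\'inez-Cervantes \cite[Question 4.3]{DJM} raised
the question of whether the finite-dimensional spaces are the only reflexive
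domains which have the WMP with every range. Jung, Mart\'inez-Cervantes and
A.~Rueda Zoca proved that they are, even for the CPP. Our purpose is to give a
simpler proof of their result, which is the following.

\begin{theorem}[{\cite[Theorem 1.1]{JMR}}]\label{maintheorem}
For every infinite-dimensional reflexive Banach space $X$ there are a reflexive
Banach space $Y$, an operator $T\in\Lin(X,Y)$ and a rank-one operator
$R\in\Lin(X,Y)$ such that $\|T+R\|>\|T\|$ and $T+R$ does not attain its norm.
Thus $(X,Y)$ does not have the CPP.
\end{theorem}

We know of two earlier arguments, and both treat the range $\ell_\infty$. The
original one \cite[Theorem 2.1]{JMR} starts from a point of Fr\'echet
differentiability of the norm of $X$, and uses \v{S}mulyan's lemma, a normalized
weak$^*$-null sequence, a choice of sign and several extractions of
subsequences. A second construction then replaces $\ell_\infty$ by a space
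isomorphic to $X\oplus\R$. Later, M.~Han and S.K.~Kim \cite[Section 2]{HK}
recovered the case of $\ell_\infty$ by duality from a more general result about
operators on $\ell_1$. They place a weakly convergent sequence in a slice of
$B_{X^*}$ of diameter less than $2$. So each argument relies on a theorem about
the geometry of reflexive spaces: the existence of points of Fr\'echet
differentiability in one case, and of small slices in the other.

The simplification comes from two observations. First, a slice is not needed. A
small relatively weakly open subset of the ball of a separable subspace of $X^*$
is enough, and Baire's theorem provides one immediately. Second, the functionals
taken from this set are so close to one another that they almost vanish on a
common hyperplane. We can therefore take $Y$ to be a renorming of $X$, $T$ a
projection onto that hyperplane, and $T+R$ the identity.

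Several ingredients are borrowed. From \cite{JMR} we keep the way of preventing
norm attainment, by damping a pointwise convergent sequence of functionals whose
limit has smaller norm, and the use of a maximum with the original norm to make
the range reflexive. Choosing the sequence in a small part of the ball is the
idea of \cite{HK}, whose argument is the closest to ours. The category argument
is classical: it is the first step in the construction of small slices by
I.~Namioka and E.~Asplund \cite{NA} (see also \cite{Namioka}). A related
renorming was used by V.~Kadets and G.~Ribeiro \cite[Section 2]{KR} for the
minimum modulus.

Section \ref{section:main} contains the complete proof of Theorem
\ref{maintheorem}. In Section \ref{section:consequences}, which is not needed
for that proof, we show that $Y$ can even be chosen almost isometric to $X$
(Proposition \ref{prop:close}).

\section{Proof of Theorem \ref{maintheorem}}\label{section:main}

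We prove the theorem in the following more precise form.

\begin{theorem}\label{thm:renorming}
Let $X$ be an infinite-dimensional reflexive Banach space and let
$0<\varepsilon<1/2$. There is an equivalent renorming $Y$ of $X$ such that the
identity map $J\colon X\to Y$ has norm one, does not attain its norm, and
satisfies $\|J-R\|\leq3\varepsilon$ for some rank-one operator $R\in\Lin(X,Y)$.
\end{theorem}

The new norm is built from the functionals given by the next lemma. Besides
Baire's theorem, we use two textbook facts (see, for instance, \cite{FHHMZ}).
The ball $B_E$ of a separable reflexive space $E$ is compact and metrizable in
the weak topology. If $E$ is infinite-dimensional, then $S_E$ is weakly dense in
$B_E$, since every weak neighbourhood of a point contains a line through that
point.

\begin{lemma}\label{lem:baire}
Let $X$ be an infinite-dimensional reflexive Banach space and let
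$\varepsilon>0$. There is a sequence $(f_n)$ in $S_{X^*}$ converging weakly to
some $f\in X^*$ such that $\|f\|<1$ and $\|f_n-f\|\leq\varepsilon$ for all
$n\in\N$.
\end{lemma}

\begin{proof}
Let $E$ be a separable infinite-dimensional closed subspace of $X^*$. It is
reflexive, so $B_E$ is weakly compact and weakly metrizable. Cover $B_E$ by
countably many closed balls of radius $\varepsilon/2$. These balls are weakly
closed, so by Baire's theorem one of them contains a non-empty relatively weakly
open subset $U$ of $B_E$. As $U$ is also relatively norm open, it contains some
$f$ with $\|f\|<1$. By metrizability and the weak density of $S_E$, some
sequence $(f_n)$ in $U\cap S_E$ converges weakly to $f$. Finally,
$\|f_n-f\|\leq\operatorname{diam}U\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renorming}]
Take $(f_n)$ and $f$ from Lemma \ref{lem:baire}, and let $Y$ be the space $X$
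with the norm
\[
\tn{x}:=\max\{\varepsilon\|x\|,\,p(x)\},\qquad\text{where}\quad
p(x):=\sup_{n\in\N}\frac{n}{n+1}\,|f_n(x)|.
\]
This norm is equivalent to the original one, since
$\varepsilon\|x\|\leq\tn{x}\leq\|x\|$. Moreover
$1\geq\|J\|\geq\frac{n}{n+1}\|f_n\|=\frac{n}{n+1}$ for all $n$, so $\|J\|=1$.

If $x\in B_X$, the numbers $\frac{n}{n+1}|f_n(x)|$ are all less than $1$, and so
is their limit $|f(x)|$. Hence $p(x)<1$, and $\tn{x}<1$. Thus $J$ does not
attain its norm.

Since $\|f\|\geq1-\varepsilon>1/2$, there is $u\in X$ with $f(u)=1$ and
$\|u\|\leq2$. Put $R(x):=f(x)u$. For $x\in B_X$, the vector
$z:=(J-R)(x)=x-f(x)u$ satisfies $\|z\|\leq3$ and $f(z)=0$. Therefore
\[
|f_n(z)|=|(f_n-f)(z)|\leq3\varepsilon\qquad\text{for all }n\in\N,
\]
and so $\tn{z}\leq3\varepsilon$. This gives $\|J-R\|\leq3\varepsilon$.
\end{proof}

\begin{remark}
The same functionals give the results of \cite[Theorem 2.1 and Remark 2.3]{JMR}
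on the ranges $\ell_\infty$ and $c$. Indeed,
$A(x):=(\frac{n}{n+1}f_n(x))_{n}$ defines an operator into
$c\subseteq\ell_\infty$ with $\|A(x)\|=p(x)$. So $A$ has norm one and does not
attain it, while its distance to the rank-one operator
$x\mapsto f(x)(\frac{n}{n+1})_{n}$ is at most $\varepsilon$.
\end{remark}

It only remains to choose $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Apply Theorem \ref{thm:renorming} with $\varepsilon=1/4$ and set $T:=J-R$. The
space $Y$ is reflexive, being isomorphic to $X$. We have
$\|T\|\leq3/4<1=\|T+R\|$, and $T+R=J$ does not attain its norm.
\end{proof}

\section{Consequences for the WMP, $V$-property and CPP}
\label{section:consequences}

Ostrovskii \cite[Theorem 2]{O} constructed, for each infinite-dimensional $X$, a
renorming $\widetilde X$ such that $(\widetilde X,\widetilde X)$ fails the CPP
(see \cite[Proposition 3.1]{JMR}). In Theorem \ref{thm:renorming} the domain
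keeps its norm. If we no longer ask $\|T\|$ to be small, then an arbitrarily
slight change of the norm of the range is enough.

\begin{proposition}\label{prop:close}
Let $X$ be an infinite-dimensional reflexive Banach space and let $0<\theta<1$.
In Theorem \ref{maintheorem} one can take $Y=(X,\tn{\cdot})$, where
\[
\theta\|x\|\leq\tn{x}\leq\|x\|\qquad\text{for all }x\in X.
\]
This pair $(X,Y)$ fails the CPP, and hence also the WMP and the $V$-property.
\end{proposition}

\begin{proof}
Take $f$, $p$ and $u$ from the proof of Theorem \ref{thm:renorming} with
$\varepsilon=1/4$, and now put $\tn{x}:=\max\{\theta\|x\|,p(x)\}$. As before,
the identity $J\colon X\to Y$ has norm one and does not attain it. Choose
$t\in(0,1)$ with $\theta(1+2t)<1$, and define $R(x):=tf(x)u$ and $T:=J-R$.

For $x\in B_X$ we have $T(x)=(1-t)x+tz$, where $z=x-f(x)u$. We already know that
$\|z\|\leq3$ and $p(z)\leq3/4$. Consequently
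\[
\theta\|(1-t)x+tz\|\leq\theta(1+2t)
\qquad\text{and}\qquad
p\big((1-t)x+tz\big)\leq1-\frac t4 .
\]
It follows that $\|T\|\leq\max\{\theta(1+2t),\,1-t/4\}<1=\|T+R\|$.
\end{proof}

\end{document}
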